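\documentclass{llncs}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{xspace}

\newcommand{\LTL}{\textnormal{\textsf{LTL}}\xspace}
\newcommand{\LTLMP}{\textnormal{\textsf{LTL}$_{\textsf{MP}}$}\xspace}
\newcommand{\MP}{\textnormal{\textsf{MP}}}
\newcommand{\nextLTL}{\mathsf{X}}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A Direct Proof that LTL Realizability with\\ Mean-Payoff Objectives is 2ExpTime-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An LTL specification with a mean-payoff objective asks for a reactive system whose executions satisfy a formula and have a long-run average weight at least equal to a threshold. Bohy, Bruy\`ere, Filiot and Raskin proved that the existence of such a system is 2ExpTime-complete, using Safra's construction and an algorithm for mean-payoff parity games. We give a proof that needs neither. With the threshold shifted to zero, cut an execution into blocks of fixed length. Let a run of the tableau automaton of the formula score a point each time a visit to an accepting state is followed by the end of a block of nonnegative weight. For a suitable doubly exponential number $M$, the specification is realizable if and only if the system can force some run to score $M$ points. The algorithm is thus a single attractor computation. The upper bound is proved from first principles and covers infinite-memory strategies.
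\end{abstract}

\section{Introduction}

A formula of linear temporal logic (\LTL) says which behaviors of a reactive system are correct, but not what they cost. Costs can be expressed by giving weights to the signals and constraining their long-run average. The \LTLMP realizability problem asks whether one system can meet both requirements in every environment. The two requirements interact, as the next example shows.

\begin{example}\label{ex:alarm}
The environment of a plant can raise an alarm $r$, and the controller can order an inspection $g$, which has weight $-1$. Every alarm must be answered: $\phi=\Box(r\rightarrow\Diamond g)$. A controller that inspects exactly at times $1,4,9,\dots$ satisfies $\phi$ with average weight $0$. No finite-memory controller does so. Under a constant alarm its behavior is ultimately periodic, and the period must contain an inspection.
\end{example}

The main theorem of Bohy, Bruy\`ere, Filiot and Raskin~\cite[Theorem~2]{BBFR} states that \LTLMP realizability is 2ExpTime-complete. Their proof turns the formula into a deterministic parity automaton by Safra's construction~\cite{Safra,Piterman}, and then calls an algorithm for mean-payoff parity games~\cite{CHJ,BMOU}. That algorithm is a recursion on priorities, which in turn calls a solver for mean-payoff games.

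\paragraph{{\bf Contributions}}
We give a simpler proof of this theorem. The problem is defined in Section~\ref{sec:problem}, and in Section~\ref{sec:complexity} we reduce it directly to a reachability game. In this game the system must make a run of a B\"uchi automaton for the formula alternate $M$ times between accepting states and blocks of nonnegative weight. A system that realizes the specification clearly wins. For the converse, it is enough to consider environments with a bounded number of states. Against such an environment the pigeonhole principle gives a loop containing an accepting state and a nonnegative block, and pumping a cycle of that block gives a correct execution.

The proof solves no parity, mean-payoff or energy game, and it does not appeal to their determinacy. A deterministic automaton appears only in the analysis, to bound the number of states of the environment. It is a list of subsets, and the algorithm never builds it. All of the upper bound is proved below. The lower bound is that of plain \LTL realizability, which we quote as in~\cite{BBFR}. We do not revisit the results of~\cite{BBFR} on finite memory, energy objectives or several dimensions.

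\paragraph{{\bf Related works}}
Mean-payoff parity games were introduced in~\cite{CHJ} and later solved in other ways~\cite{BMOU,CD,DJL}; a recent preprint announces a quasipolynomial algorithm~\cite{OAI}. They also underlie the extension of the theorem to alternating-time logic in~\cite{Najib}. The shortest solution we know, and the closest to our argument, is due to Anand et al.~\cite{AFGLO}. They start from memoryless determinacy for the dual objective and obtain a safety game by combining two separating automata~\cite{Toolbox}, one for parity and one for mean payoff. Our score plays the role of such an automaton. It is computed on the B\"uchi automaton and involves no priorities, so one pigeonhole argument replaces the two separating automata and the proof that they can be combined. This reduction, Proposition~\ref{prop:reduction}, is what we contribute.

Keeping a counter for each automaton state, and using determinization only to bound the counters, is the idea of Safraless and bounded synthesis~\cite{KV,SF,FJR}. It is applied in~\cite{BBFR} to finite-memory realizability, with bounds that come from energy parity games. Our blocks are reminiscent of window objectives~\cite{CDRR}, but we only need infinitely many of them to be nonnegative.

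The three lemmas that precede the reduction are known facts, for which we include short proofs. Lemma~\ref{lem:tableau} is the classical tableau~\cite{VW}; on its backward determinism see~\cite{PW}. Morgenstern and Schneider~\cite{MS08,MS10} showed that determinization is easier for such automata, whose runs never merge. Our proof of Lemma~\ref{lem:det} combines this idea with the run trees of~\cite{MuS} and the ordering by age of~\cite{Piterman,EKRS}. Lemma~\ref{lem:memoryless} is an instance of a theorem of Kopczy\'nski~\cite{Kop}, proved by the edge-splitting induction found there and in~\cite{GZ,BMOU}.

\section{Problem statement}\label{sec:problem}

\subsection{Preliminaries}

\paragraph{Linear temporal logic --}
Let $P$ be a finite set of signals and $\Sigma=2^P$. Formulas of \LTL are built from the signals with $\neg$, $\vee$, $\nextLTL$ (next) and $\until$ (until). They have their usual meaning at the positions of a word $u=\sigma_0\sigma_1\dots\in\Sigma^\omega$. We write $u\models\phi$ if $\phi$ is true at position $0$, and $|\phi|$ for the size of $\phi$.

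\paragraph{\LTL realizability --}
The signals are divided into inputs $I$ and outputs $O$; let $\Sigma_I=2^I$ and $\Sigma_O=2^O$. In each round Player~$O$ picks $o\in\Sigma_O$, Player~$I$ answers with $i\in\Sigma_I$, and the letter $o\cup i$ is produced. A \emph{strategy} of Player~$O$ is an arbitrary map $\lambda:\Sigma^*\to\Sigma_O$. A word is \emph{compatible} with $\lambda$ if $\sigma_t\cap O=\lambda(\sigma_0\dots\sigma_{t-1})$ for all $t$. The infinite compatible words are the outcomes of $\lambda$ against all strategies of Player~$I$. A formula is \emph{realizable} if some strategy has only outcomes that satisfy it.

\begin{theorem}[\cite{PR,Rosner}]\label{thm:hard}
Deciding whether an \LTL formula is realizable is 2ExpTime-hard.\footnote{This is often stated with Player~$I$ moving first in each round. Replacing every output $p$ by $\nextLTL p$ reduces that version to ours.}
\end{theorem}

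\subsection{Realizability with mean-payoff objectives}

\paragraph{\LTLMP realizability --}
An instance consists of a formula $\phi$ over $I\uplus O$, an integer weight for each literal, and a rational threshold $\nu$, with numbers in binary. The weight $w(\sigma)$ of a letter is the total weight of the literals it makes true, and the weight of a finite word is the sum over its letters. Let
\[
\MP(u)=\liminf_{t\to\infty}\frac1t\,w(\sigma_0\dots\sigma_{t-1}).
\]
The word $u$ is \emph{good} if $u\models\phi$ and $\MP(u)\geq\nu$. The problem is to decide whether $\phi$ is \emph{\MP-realizable}, that is, whether Player~$O$ has a strategy all of whose outcomes are good.

\paragraph{Normalization --}
If $\nu=a/b$ with $b>0$, replace each $w(\sigma)$ by $b\,w(\sigma)-a$ and $\nu$ by $0$. The good words are unchanged. From now on, $\nu=0$ and $w$ maps $\Sigma$ to the integers in $[-W,W]$, where $W\geq1$ is at most exponential in the size of the instance.

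\section{Computational complexity of the \LTLMP realizability problem}\label{sec:complexity}

\begin{theorem}[\cite{BBFR}]\label{thm:main}
\LTLMP realizability is 2ExpTime-complete.
\end{theorem}

We first build the automaton used by the algorithm, then show that only small environments matter, and finally give the reduction.

\subsection{Co-deterministic B\"uchi automata}

A \emph{co-deterministic B\"uchi automaton} $\A$ has a finite set $Q$ of states, initial states $Q_0\subseteq Q$, accepting states $\alpha\subseteq Q$, and one \emph{predecessor} $\sigma\cdot q\in Q$ for each letter $\sigma$ and state $q$. A \emph{run} on a finite or infinite word $\sigma_0\sigma_1\dots$ is a sequence $q_0q_1\dots$ with $q_0\in Q_0$ and $q_t=\sigma_t\cdot q_{t+1}$. A run on a given finite word is thus \emph{determined by its last state}. An infinite word is accepted if some run on it visits $\alpha$ infinitely often.

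\begin{lemma}\label{lem:tableau}
One can construct in exponential time a co-deterministic B\"uchi automaton $\A$ with $n=2^{O(|\phi|)}$ states that accepts exactly the models of $\phi$.
\end{lemma}

\begin{proof}
Let $\theta_j=\psi_j\until\chi_j$, for $j\in\mathbb{Z}/m\mathbb{Z}$, be the until-subformulas of $\phi$. We can assume $m\geq1$, as $\phi$ is equivalent to $\phi\until\phi$. For a set $T$ of subformulas, define $T'=\sigma\cdot T$ by induction on subformulas, with the obvious clauses for $\neg$ and $\vee$ and
\[
p\in T'\Leftrightarrow p\in\sigma,\qquad
\nextLTL\psi\in T'\Leftrightarrow\psi\in T,\qquad
\theta_j\in T'\Leftrightarrow \chi_j\in T'\text{ or }(\psi_j\in T'\text{ and }\theta_j\in T).
\]
Say that $T$ \emph{settles} $j$ if $\theta_j\notin T$ or $\chi_j\in T$. Given $u$, the sets $T_t$ of subformulas true at position $t$ satisfy
\begin{center}
\emph{(i)} $T_t=\sigma_t\cdot T_{t+1}$ for all $t$; \qquad \emph{(ii)} each $j$ is settled by infinitely many $T_t$.
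\end{center}
No other sequence does. This is an induction on subformulas in which only $\theta_j$ needs an argument. If $\theta_j\in T_t$, let $t'\geq t$ be the first time at which $j$ is settled. By \emph{(i)}, $\psi_j\in T_t,\dots,T_{t'-1}$ and $\theta_j\in T_{t'}$, so $\chi_j\in T_{t'}$ and $\theta_j$ is true at $t$. If $\theta_j$ is true at $t$, applying \emph{(i)} backwards from the witnessing position gives $\theta_j\in T_t$.

The states of $\A$ are the pairs $(T,j)$. Such a state is initial if $\phi\in T$ and accepting if $T$ settles $j$. Its $\sigma$-predecessor is $(\sigma\cdot T,j+1)$ if it is accepting and $(\sigma\cdot T,j)$ otherwise. Along a run, the indices of the successive accepting states cycle through $\mathbb{Z}/m\mathbb{Z}$. An accepting run therefore satisfies \emph{(i)} and \emph{(ii)}, whence $u\models\phi$.

Conversely, let $u\models\phi$. Every finite prefix of the true sequence $T_0T_1\dots$ can be given indices, working backwards from its end. By K\"onig's lemma the whole sequence can be, which gives a run. If this run were not accepting, its index would eventually be a constant $j$ that is never settled again, contrary to \emph{(ii)}.
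\qed\end{proof}

\subsection{Deterministic parity automata}

A \emph{deterministic parity automaton} $\D$ has a finite set $S$ of states, an initial state $s_0$, a transition function $\Delta:S\times\Sigma\to S$, and a natural number, its \emph{priority}, on each transition. It accepts a word if the least priority seen infinitely often is even.

\begin{lemma}\label{lem:det}
A co-deterministic B\"uchi automaton $\A$ with $n$ states is equivalent to a deterministic parity automaton $\D$ with at most $2^{2n^2}$ states.
\end{lemma}

\begin{proof}
For $X\subseteq Q$, let $X\sigma=\{q\mid\sigma\cdot q\in X\}$. A state of $\D$ is a set $R\subseteq Q$ with a list of subsets of $Q$, called \emph{entries}. Initially $R=Q_0$ and the list is empty. On reading $\sigma$:
\begin{enumerate}
\item replace $R$ by $R\sigma$ and each entry $X$ by $X\sigma$;
\item append a new entry $\{q\}$ for each $q\in R\cap\alpha$, in some fixed order;
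\item delete the empty entries, and let the first copy of each nonempty set \emph{absorb} the later copies, which are deleted.
\end{enumerate}
Let $k$ be the first position, in the list after step~2, whose entry is empty or absorbs another. The transition has priority $2k-1$ in the first case and $2k$ in the second. If there is no such position, its priority is an odd number larger than all the others.

Fix a word $u$. The set $R$ holds the last states of the runs on the current prefix. Each entry is created for a finite run $x$ that ends in $\alpha$, and afterwards holds the last states of the current runs that extend $x$. As a run is determined by its last state, any two entries are disjoint or nested. Such a family of distinct nonempty sets has at most $2n-1$ members, so at most $2^n\cdot(2^n)^{2n-1}=2^{2n^2}$ states are reachable.

Call an entry \emph{permanent} if it is never deleted; there are fewer than $2n$ of these. We show that each of the two automata accepts $u$ if and only if
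\begin{equation}\tag{$*$}
\text{some permanent entry absorbs infinitely often.}
\end{equation}

\emph{The automaton $\D$.} If the least priority seen infinitely often is $2k$, then from some point on none of the first $k$ entries is deleted, and the $k$-th absorbs infinitely often. Conversely, assume $(*)$. The position of that entry never increases, so it stabilizes at some $k$. From then on none of the first $k$ entries is deleted, so no odd priority below $2k$ occurs, while priorities at most $2k$ occur infinitely often.

\emph{The automaton $\A$.} Assume $(*)$, for an entry created for $x$. Then $x$ has arbitrarily long extensions, so by K\"onig's lemma it extends to an infinite run $\rho$. When the entry absorbs one created for $y$, the current state of $\rho$ lies in both, so $y$ is a prefix of $\rho$. Hence $\rho$ visits $\alpha$ infinitely often. Conversely, let $\rho$ be an accepting run, and consider the entry created for a prefix of $\rho$ that ends in $\alpha$ at time $t\geq1$. It never becomes empty. If it is deleted, an older entry absorbs it, and the same reasoning applies to that entry. As there are finitely many older entries, some permanent entry is created or absorbs at a time $\geq t$. Since $t$ can be arbitrarily large and permanent entries are finitely many, $(*)$ holds.
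\qed\end{proof}

\subsection{Memoryless environments}

Fix $\A$ and $\D$ as given for $\phi$ by the two lemmas. A \emph{memoryless strategy} of Player~$I$ on $\D$ is a map $\tau:S\times\Sigma_O\to\Sigma_I$. A word is \emph{compatible} with $\tau$ if $i=\tau(s,o)$ whenever $\D$ reads one of its letters $o\cup i$ in a state $s$.

\begin{lemma}\label{lem:memoryless}
If every memoryless strategy of Player~$I$ on $\D$ is compatible with some good word, then $\phi$ is \MP-realizable.
\end{lemma}

\begin{proof}
Identify words with paths of $\D$ from $s_0$, and give each transition the weight of its letter. Call a sequence of transitions \emph{fine} if it is finite, or if its mean payoff is nonnegative and its least recurring priority is even. An infinite word is good exactly when its path is fine.

Suffixes of fine sequences are fine, and so is any interleaving of two fine sequences. Indeed, a priority recurs in the interleaving if and only if it recurs in one of the two parts. The condition on weights says that for each $\epsilon>0$ there is a $c$ such that, for all $t$, the prefix of length $t$ weighs at least $-\epsilon t-c$. It passes to the interleaving by adding two such inequalities.

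A \emph{menu} $E$ assigns to each pair $(s,o)$ a nonempty set $E(s,o)\subseteq\Sigma_I$ of answers allowed to Player~$I$. We show by induction on $\sum_{s,o}|E(s,o)|$ that Player~$O$ can force a fine path against every menu. The lemma is the case where all answers are allowed. If all the sets are singletons, then $E$ is a memoryless strategy, and Player~$O$ follows a good word compatible with it.

Otherwise, split some set $E(s,o)$ into two nonempty parts. This gives two menus $E_1,E_2$ that agree with $E$ elsewhere, and by induction two strategies $\lambda_1,\lambda_2$ that win against them. Call a finite path \emph{ready for $\lambda_j$} if it is allowed by $E_j$ and compatible with $\lambda_j$, it ends in $s$, and $\lambda_j$ prescribes $o$ after it. If no path is ready for $\lambda_2$, then $\lambda_2$ never meets the pair $(s,o)$ and already wins against $E$. So let $h$ be ready for $\lambda_2$.

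Player~$O$ maintains two simulated paths: $\pi_1$, initially empty and \emph{active}, and $\pi_2$, initially $h$. In each round she plays what the strategy of the active path prescribes. If the state is $s$ and her move is $o$, the answer lies in exactly one $E_j(s,o)$, and $\pi_j$ becomes the active path. In every case, the transition taken is then appended to the active path. Throughout the play, the active path ends in the current state and the other is ready for its strategy. Hence each $\pi_j$ remains allowed by $E_j$ and compatible with $\lambda_j$, and is fine in the limit. The real path interleaves $\pi_1$ with the part of $\pi_2$ after $h$, so it is fine.
\qed\end{proof}

\subsection{Reduction to a reachability game}

\paragraph{The game $\Gamma_M$ --}
Let $M\geq1$ be an integer, and cut words into consecutive \emph{blocks} of $L=M^2W$ letters. A run $q_0q_1\dots$ of $\A$ on $\sigma_0\sigma_1\dots$ \emph{scores} at time $t$ if
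\begin{itemize}
\item $t$ is a positive multiple of $L$ and the block $\sigma_{t-L}\dots\sigma_{t-1}$ has nonnegative weight, and
\item one of $q_{t'+1},\dots,q_t$ is accepting, where $t'$ is the previous time at which the run scored, or $0$ if there is none.
\end{itemize}
In the game $\Gamma_M$ the players produce a word as before. Player~$O$ wins as soon as some run on the current prefix has scored $M$ times.

\begin{proposition}\label{prop:reduction}
If $\phi$ is \MP-realizable, then Player~$O$ has a winning strategy in $\Gamma_M$ for every $M$. The converse holds for any single $M\geq n\,2^{2n^2}$.
\end{proposition}

\begin{proof}
A good word $u$ has infinitely many blocks of nonnegative weight: otherwise, weights being integers, we would have $\MP(u)\leq-1/L$. An accepting run on $u$ therefore scores infinitely often. This proves the first claim.

For the converse, let $\tau$ be a memoryless strategy of Player~$I$ on $\D$. By Lemma~\ref{lem:memoryless}, it suffices to find a good word compatible with $\tau$. Let $H$ be the graph on $S\times Q$ that has, for all $s$, $q$ and $o$, an edge
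\[
(s,\sigma\cdot q)\xrightarrow{\ \sigma\ }(\Delta(s,\sigma),q)
\qquad\text{of weight $w(\sigma)$, where }\sigma=o\cup\tau(s,o).
\]
It has at most $M$ vertices. A path of $H$ from $\{s_0\}\times Q_0$ is the same thing as a word compatible with $\tau$ together with a run of $\A$ on it.

Playing the winning strategy of Player~$O$ against $\tau$ gives such a path that scores at times $t_1<\dots<t_M$. Put $t_0=0$. The path is at the same vertex at two times $t_k<t_l$. The part between them is a closed path $y$ that visits $S\times\alpha$ and contains the whole block ending at $t_l$.

Erase simple cycles from this block until a simple path remains. That path has fewer than $M$ edges, so it weighs less than $MW$. The erased cycles have at most $M$ edges each and more than $M^2W-M$ edges in total, so there are at least $MW$ of them. As the block has nonnegative weight, they cannot all weigh $-1$ or less. Let $c$ be one with nonnegative weight.

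Rotate $y$ so that it starts at the first vertex of $c$, and let $x$ be a path from $\{s_0\}\times Q_0$ to this vertex. The infinite path
\[
x\;c\,y\;c^2y\;c^3y\;\cdots
\]
visits $S\times\alpha$ infinitely often, so its label satisfies $\phi$. Its first $t$ edges meet $O(\sqrt t)$ copies of $y$, and the complete copies of $c$ have nonnegative weight, so these edges weigh at least $-O(\sqrt t)$. The label is thus a good word compatible with $\tau$.
\qed\end{proof}

\paragraph{Solution to the \LTLMP realizability problem --}
It remains to solve $\Gamma_M$.

\begin{proof}[of Theorem~\ref{thm:main}]
Hardness is Theorem~\ref{thm:hard}, with all weights and the threshold equal to $0$.

For the upper bound, take $M=n\,2^{2n^2}$. The \emph{record} of a finite word consists of
\begin{itemize}
\item the length and the weight of its unfinished last block;
\item for each $q\in Q$, whether a run ends in $q$ and, if so, how many times that run has scored and whether it has entered $\alpha$ since it last scored (or started).
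\end{itemize}
When a count reaches $M$, the record is replaced for good by a sink $\top$. The next record is computed from the current one and the next letter $\sigma$, because the run ending in $q$ extends the one that ended in $\sigma\cdot q$. The number of records is at most
\[
L\,(2LW+1)\,(2M+1)^n+1\;=\;2^{O(n^3)}\,W^3 .
\]
Compute the attractor $Z$ of $\top$: start from $\{\top\}$, and repeatedly add every record for which there is an $o$ such that all letters $o\cup i$ lead into the current set. Player~$O$ can force a visit to $\top$ from the records in $Z$, and Player~$I$ can stay outside $Z$ from the others. By Proposition~\ref{prop:reduction}, $\phi$ is \MP-realizable if and only if the initial record is in $Z$. The computation is polynomial in $|\Sigma|$ and the number of records. As $n$, $W$ and $|\Sigma|$ are at most exponential in the size of the instance, it takes doubly exponential time.
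\qed\end{proof}

\begin{example}
In Example~\ref{ex:alarm}, a block has nonnegative weight when it contains no inspection. Player~$O$ wins $\Gamma_M$ by inspecting once in every second block. This strategy has negative mean payoff. A winning strategy in $\Gamma_M$ thus only certifies realizability, and the infinite-memory controller comes from the pumping argument and Lemma~\ref{lem:memoryless}.
\end{example}

For Player~$I$, on the other hand, a winning strategy in $\Gamma_M$ can be used as it is.

\begin{corollary}
The formula $\phi$ is not \MP-realizable if and only if Player~$I$ wins $\Gamma_M$ for some $M\leq n\,2^{2n^2}$. In that case he has a finite-memory strategy with no good outcome.
\end{corollary}

\begin{proof}
The equivalence is Proposition~\ref{prop:reduction}. Using records as memory, Player~$I$ stays outside $Z$, whereas every good word leads to $\top$.
\qed\end{proof}

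Unrealizability can therefore be tested with increasing values of $M$, stopping at the first one for which Player~$I$ wins. The procedure of~\cite{BBFR} must reach its theoretical bounds before it can give a negative answer. We have not evaluated the new test experimentally.

\begin{remark}
The running time in~\cite{BBFR} is linear in $W$. Blocks of variable length give a game of size linear in $W$ here too. Shift the weights as in~\cite{CD}, putting $v(\sigma)=Mw(\sigma)+1$. End a block as soon as it has a suffix of $v$-weight at least $B=M(MW+1)$, and allow a run to score at the end of every block. This is tracked by one counter $e<B$, updated by $e\mapsto\max(0,e+v(\sigma))$ and reset after each block. If $\MP(u)\geq0$, the $v$-weights of the prefixes of $u$ tend to infinity, so there are infinitely many blocks. A path of $H$ with $v$-weight at least $B$ yields, on erasing cycles, a simple cycle $c$ with $Mw(c)+|c|>0$, and hence $w(c)\geq0$. Proposition~\ref{prop:reduction} uses only these two facts about blocks, so $2^{O(n^3)}\,W$ records suffice.
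\end{remark}

\end{document}
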